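\documentclass[a4paper,reqno]{amsart}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\usepackage{amssymb}
\usepackage{amsfonts}

\title{Inequivalent Dedekind-finite cardinals arising from trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We give a short proof of a theorem of Panasawatwong and Truss: countable weakly 2-transitive
trees with distinct infinite codes, and no special ramification points, give rise to inequivalent sets which
can be mapped onto $\omega$ but not onto a proper superset.
\end{abstract}

\maketitle

\setcounter{footnote}{1}\footnotetext{
keywords: Dedekind finite, Fraenkel--Mostowski model, weakly 2-transitive tree}

\section{Introduction}

Without the axiom of choice there are many different notions of finiteness. Two of those studied in \cite{Truss}
concern us here. The cardinality of $X$ lies in $\Delta_4$ if $X$ cannot be mapped onto $\omega$, and in $\Delta_5$
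if $X$ cannot be mapped onto a proper superset of itself. Either condition makes $X$ Dedekind finite.

In \cite{PT}, which grew out of the thesis \cite{Thesis}, Panasawatwong and Truss obtained $2^{\aleph_0}$
essentially different members of $\Delta_5 \setminus \Delta_4$ from the weakly 2-transitive trees of
\cite{Droste} and \cite{DHM}. Each such tree $T$ indexes the set $U_T$ of atoms of a Fraenkel--Mostowski model,
and has a `code' recording how it ramifies. Their main theorem on these sets \cite[Theorem 3.2]{PT} says that,
under a density hypothesis, distinct infinite codes give members of $\Delta_5 \setminus \Delta_4$ which are
`inequivalent', in that they do not carry models of the same first order theories. Our aim is to give a simpler
proof of this result, which appears below as Theorem \ref{main}.

The problem is to understand an arbitrary tree ordering $\prec$ of $U_T$ having a finite support $A$. The proof in
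\cite{PT}, the only earlier one we know of, divides $T$ into upper, linear and side pieces relative to $A$, finds
the possibilities for $\prec$ within and between the pieces, and then excludes the case in which the upper and
side pieces are all antichains. We need no such decomposition. If $x$ is not below a member of $A$, then one
interchange of cones shows that $x \prec y$ implies $x < y$. Since $x$ is not $\prec$-maximal there is such a $y$,
and by symmetry every $y > x$ will then do. Membership of $\Delta_5$ also needs no division into cases, as it
follows by counting fixed points.

The strategy of comparing $\prec$ with $<$ high up in the tree is that of \cite{PT}, and a version of the
interchange argument occurs near the end of the proof there. What is new is that this argument, applied at the
outset, makes the rest of the analysis unnecessary. Piecing automorphisms together is a standard technique for
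these trees, also used in \cite{PT}, as is the fact that a function supported by $A$ takes $x$ to a point fixed by
the stabilizer of $A \cup \{x\}$. The device of playing iterated preimages against a uniform bound has been used
for other sets in \cite{HS} and \cite{HMS}.

All the facts we need about automorphisms are derived in Section 2 from the definition of weak 2-transitivity, with
no appeal to the classification of the trees. Section 3 proves the theorem. Section 4, which is not needed for this,
shows that the counting argument also gives \cite[Theorem 3.1]{PT}, where density is not assumed.

\section{Preliminaries}

A {\em tree} is a partial order in which the predecessors of each point form a chain and every pair of points has a
lower bound. For $x$ in a tree $T$ we write $V_x = \{y \in T: y \ge x\}$. Let $y \wedge z$ be the set of common
lower bounds of $y$ and $z$, and let $T^+ = \{y \wedge z: y, z \in T\}$, ordered by inclusion. Identifying $t$ with
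$t \wedge t$ makes $T^+$ the least lower semilattice extending $T$. It is again a tree, and if $r < s$ in $T^+$,
then $r < t \le s$ for some $t \in T$, namely any $t \in s \setminus r$.

The {\em cones} at $r \in T^+$ are the classes of $\{y \in T: y > r\}$ under the equivalence relation
$y \wedge z > r$. Their number, finite or $\infty$, is the {\em ramification order} of $r$, and $r$ is a
{\em ramification point} if this is at least 2. Cones are closed upwards and directed downwards. A point outside a
cone at $r$ is below all or none of its members, according as it is $\le r$ or not, and the same holds for
$V_x$ with $x$ in place of $r$. Hence any automorphism of $V_x$ extends by the identity to an automorphism of $T$. So
does an isomorphism between two distinct cones at the same point, taken together with its inverse.

From now on $T$ is a countable {\em weakly $2$-transitive} tree. This means that $G = {\rm Aut}(T)$ is transitive on
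the pairs $(a,b)$ with $a < b$, and as in \cite{PT} it includes the conditions that the maximal chains are isomorphic
to $\mathbb Q$ and that $T$ is not a chain. In particular $G$ is transitive on $T$. We write $G_F$ for the pointwise
stabilizer of $F \subseteq T$.

\begin{lemma} \label{moves}
(i) If $a < y$ and $a < y'$, some $g \in G$ takes $y$ to $y'$ and fixes $a$ and all points outside $V_a$.

(ii) If $a < y < y' < b$, some $g \in G$ takes $y$ to $y'$ and fixes all points outside $V_a \setminus V_b$.

(iii) Two cones at the same point, neither having a least element, are interchanged by an involution in $G$ which fixes
all other points.
\end{lemma}

\begin{proof} For (i), take $(a,y)$ to $(a,y')$ by an automorphism, restrict it to $V_a$, and extend by the identity.

Next, if $u' < u$ and $v' < v$, then any isomorphism $V_u \to V_v$ extends to an isomorphism $V_{u'} \to V_{v'}$.
For we may use on $V_{u'} \setminus V_u$ an automorphism taking $(u',u)$ to $(v',v)$, since the relation of a point of
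$V_{u'} \setminus V_u$ to the members of $V_u$ depends only on whether it is below $u$.

For (ii), extend the identity on $V_b$ in this way to $V_y \to V_{y'}$, then to $V_a \to V_a$, and then by the identity
to $T$. For (iii), use countability to write the cones as $\bigcup V_{u_n}$ and $\bigcup V_{v_n}$, where
$u_0 > u_1 > \ldots$ and $v_0 > v_1 > \ldots$. By transitivity there is an isomorphism $V_{u_0} \to V_{v_0}$, and
extending it step by step gives an isomorphism between the cones. \end{proof}

All points of $T$ have the same ramification order. The {\em code} of $T$ consists of this number and the set of
orders of ramification points, and it is called {\em infinite} if this set is infinite. By the {\em kind} of
$r \in T^+$ we shall mean its ramification order, together with the information whether or not $r \in T$. Thus the
code is determined by the kinds which occur in $T^+$.

Kinds make sense in any tree, and we note two things about them in this generality. First, for $y, z \in V_x$ the
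kind of $y \wedge z$ is the same in $V_x$ as in the whole tree. Second, `$y \wedge z$ lies in the tree' is a first
order condition on $y$ and $z$, and so is `$y \wedge z$ has at least $n$ cones', which says that there are $n$ points
$> y \wedge z$ any two of which have the same common lower bounds as $y$ and $z$. So for each kind $\tau$ there is
a set $\Phi_\tau$ of formulae, infinite if the order is $\infty$, which a pair $(y,z)$ satisfies just when
$y \wedge z$ has kind $\tau$.

\section{Inequivalent cardinals in $\Delta_5 \setminus \Delta_4$}

Let $U_T$ be a set of atoms indexed by $T$, which we identify with $T$, and let ${\mathfrak N}_T$ be the
Fraenkel--Mostowski model given by $G$ and finite supports (see \cite[Chapter 4]{Jech}). A relation on $U_T$, or a
function from $U_T$ to atoms and pure sets, lies in ${\mathfrak N}_T$ if and only if it is preserved by $G_A$ for some
finite $A \subseteq T$, called a {\em support}. We argue in the ground model, where choice holds. Satisfaction in a
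first order structure is the same there as in ${\mathfrak N}_T$.

Sets $X$ and $Y$ are {\em equivalent}, $X \equiv Y$, if every structure on either of them, in a countable language, is
elementarily equivalent to some structure on the other. As in \cite{PT}, the structures on $U_T$ are understood to
be those lying in ${\mathfrak N}_T$.

Throughout this section the maximal chains of $T^+$ are assumed to be dense. Then whenever $r < x$ with $r \in T^+$
and $x \in T$, there is $a \in T$ with $r < a < x$. So no cone has a least element. Also,
\begin{equation} \label{gap}
\mbox{for finite $F \subseteq T$ and $x \in T$, there is $a < x$ in $T$ with $F \cap V_a = F \cap V_x$,}
\end{equation}
since we can choose $a < x$ greater than each of the finitely many points $x \wedge p$ for $p \in F \setminus V_x$.

\begin{lemma} \label{fixed} If $F \subseteq T$ is finite, then $G_F$ fixes at most $|F|^2$ points of $T$. \end{lemma}

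\begin{proof} We show that $G_F$ moves any $y \in T$ not of the form $p \wedge q$ with $p, q \in F$. The members of
$F \cap V_y$, if any, lie in a single cone at $y$, so $F \cap V_y \subseteq V_b$ for some $b > y$. By (\ref{gap})
there is $a < y$ such that $F$ is disjoint from $V_a \setminus V_b$. Now apply Lemma \ref{moves}(ii) with any $y'$
between $y$ and $b$. \end{proof}

The next lemma is the main point of the proof.

\begin{lemma} \label{rigid} Let $\prec$ be a strict tree ordering of $T$ without maximal points, preserved by $G_A$
where $A$ is finite. If $A \cap V_x = \emptyset$, then for all $y \in T$, $x \prec y \Leftrightarrow x < y$. \end{lemma}

\begin{proof} Suppose that $x \prec y$ but $x \not< y$. Then $F = A \cup \{y\}$ is disjoint from $V_x$, and so by
(\ref{gap}) from $V_a$ for some $a < x$. By Lemma \ref{moves}(i), every point $> a$ is an image of $x$ under $G_F$,
and is therefore $\prec y$. Hence the points $> a$ form a $\prec$-chain. But by transitivity there is a ramification
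point $\ge a$, so by Lemma \ref{moves}(iii) some member of $G_F$ interchanges two points of this chain. This is
impossible, as $G_F$ preserves $\prec$.

Conversely, as $x$ is not $\prec$-maximal, there is $z$ with $x \prec z$, and we have just seen that $x < z$. By
Lemma \ref{moves}(i), every $y > x$ is an image of $z$ under $G_{A \cup \{x\}}$, so $x \prec y$. \end{proof}

\begin{theorem}[Panasawatwong and Truss] \label{main} Let $T_1$ and $T_2$ be countable weakly $2$-transitive trees
whose codes are infinite and distinct, and suppose that the maximal chains of $T_1^+$ and $T_2^+$ are dense. Then
$|U_{T_i}| \in \Delta_5 \setminus \Delta_4$ in ${\mathfrak N}_{T_i}$ for $i = 1, 2$, and
$U_{T_1} \not\equiv U_{T_2}$. \end{theorem}

\begin{proof} Let $T$ be either of the trees. If $|U_T| \notin \Delta_5$, there is a surjection
$f: U_T \to U_T \cup \{\emptyset\}$ with a finite support $A$. Take $n > (|A|+1)^2$, let $x_0 = \emptyset$, and choose
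$x_1, \ldots, x_n$ with $f(x_{i+1}) = x_i$. These are distinct, because $x_i$ reaches $\emptyset$, where $f$ is
undefined, in exactly $i$ steps. They are all fixed by $G_{A \cup \{x_n\}}$, contrary to Lemma \ref{fixed}. So
$|U_T| \in \Delta_5$.

Next fix $a \in T$. The function taking $x$ to the ramification order of $a \wedge x$ is supported by $\{a\}$.
Every ramification order is one of its values, since any $y \wedge z$ can be moved to a point $a \wedge x$ by taking
$y$ to $a$. Its range is thus an infinite subset of $\{1, 2, \ldots, \infty\}$, and so $|U_T| \notin \Delta_4$.

Finally, for each kind $\tau$ let $\Sigma_\tau$ be the first order theory, in binary relations $\prec$ and $R$,
which says that
\begin{itemize}
\item[(a)] $\prec$ is a strict tree ordering without maximal points,
\item[(b)] for every $x$ there are $y, z \succeq x$ such that $R(y,z)$,
\item[(c)] every pair in $R$ satisfies $\varphi$ with respect to $\prec$ (one axiom for each $\varphi \in \Phi_\tau$).
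\end{itemize}
We claim that $U_T$ carries a model of $\Sigma_\tau$ in ${\mathfrak N}_T$ if and only if $\tau$ occurs in $T^+$. This
will complete the proof, since some kind occurs in just one of $T_1^+$ and $T_2^+$.

If $\tau$ occurs, take $\prec$ to be $<$, and $R$ to be the set of pairs whose meet has kind $\tau$. Both are
preserved by $G$, and (b) holds since a lower bound of a pair in $R$ can be moved to $x$. Conversely, let
$(U_T, \prec, R)$ be a model of $\Sigma_\tau$ with finite support $A$, and choose $x$ with $A \cap V_x = \emptyset$.
Lemma \ref{rigid} applies to every point of $V_x$, so $V_x = \{y: x \preceq y\}$ and the two orderings agree on this
set. By (b) and (c) it contains a pair whose meet has kind $\tau$ with respect to $\prec$. As this kind can be
calculated in $V_x$, it is also $\tau$ with respect to $<$. \end{proof}

We remark that $R$ is included for the sake of the ramification order $\infty$. This is described by infinitely many
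formulae, so its occurrence is not automatically preserved by elementary equivalence of the orderings alone.

\section{Trees with special ramification points}

A ramification point is {\em special} if one of its cones has a least element. When there are such points
(\ref{gap}) fails, but a uniform bound on the number of fixed points can still be found.

\begin{lemma} \label{general} For any countable weakly $2$-transitive tree $T$ and finite non-empty $F \subseteq T$,
the group $G_F$ fixes at most $8|F|^2$ points of $T$. \end{lemma}

\begin{proof} Let $K$ be the set of points of $T^+$ which are fixed by $G_F$ and are $\le$ some member of $F$. For
$r \in K$ let $F_r = \{q \in F: q \ge r\}$. Given $p \in F$, the sets $F_r$ for $r \le p$ are non-empty and nested, so
there are at most $|F|$ of them. Suppose that members $r_1 < \ldots < r_5 \le p$ of $K$ all give the same set. Choose
$t_1, \ldots, t_4 \in T$ with $r_i < t_i \le r_{i+1}$. Then $F$ is disjoint from $V_{t_1} \setminus V_{t_4}$, so by
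Lemma \ref{moves}(ii) some $g \in G_F$ takes $t_2$ to $t_3$. This gives $g(r_3) \ge t_3 > r_3$, a contradiction. Hence
$|K| \le 4|F|^2$.

Now let $y \in T \setminus K$ be fixed by $G_F$, and let $r$ be the greatest of the points $y \wedge p$ for $p \in F$.
Then $r \in K$, $r < y$, and the cone at $r$ containing $y$ is disjoint from $F$. This cone must be $V_y$, since if it
contained some $a < y$, we could move $y$ by Lemma \ref{moves}(i). If a second such point $y'$ gave the same $r$,
the isomorphic cones $V_y$ and $V_{y'}$ could be interchanged by a member of $G_F$, again moving $y$. So there are at
most $|K|$ such points $y$. \end{proof}

\begin{theorem}[Panasawatwong and Truss] If $T$ is any countable weakly $2$-transitive tree, then in ${\mathfrak N}_T$
the cardinality of $U_T$ lies in $\Delta_5$. It lies outside $\Delta_4$ if infinitely many ramification orders occur.
\end{theorem}

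\begin{proof} The first two paragraphs of the proof of Theorem \ref{main} apply, with Lemma \ref{general} in place of
Lemma \ref{fixed} and with $n > 8(|A|+1)^2$. \end{proof}

Lemma \ref{rigid}, on the other hand, does not extend to all these trees. Suppose that some ramification point has
exactly one cone with a least element. By transitivity each $t \in T$ then has an immediate predecessor $t^-$ in
$T^+$, and $t \mapsto t^-$ is injective. Letting $x \prec y$ if $x^- < y^-$ gives a $G$-invariant tree ordering without
maximal points, in which $x$ also precedes the members of the other cones at $x^-$. We end by asking whether
non-isomorphic countable weakly 2-transitive trees can give equivalent sets once special ramification points are allowed.

\end{document}
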